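\documentclass[reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem*{Result}{Main Result}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\du}[1]{\langle#1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Vanishing contact structure problem]{Vanishing contact structure problem and convex combinations of subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35F21, 49L25, 37J51}
\keywords{Hamilton-Jacobi equation, vanishing discount, vanishing contact structure, comparison principle, Mather measure, Peierls barrier}

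\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Cheng, Ishii and Zhao on the vanishing contact structure problem, under its original hypotheses and without assuming the vanishing discount theorem. Convergence follows from the comparison principle applied to a convex combination of two subsolutions, with no use of curves or measures. The same argument produces closed curves of small mean action, from which both representation formulas for the limit follow.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec_int}

We work on a smooth closed connected Riemannian manifold $M$ with distance $d$. We write $(x,v)$ for points of $TM$, $(x,p)$ for points of $T^*M$, $\du{p,v}$ for their pairing, and $|\cdot|$ for the norm on either fiber. Given Hamiltonians $H^\lambda:T^*M\times\R\to\R$, $\lambda\in(0,1]$, which tend to $G:T^*M\to\R$ as $\lambda\to0$, consider the equations
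\begin{equation}\label{HJl}\tag{HJ$_\lambda$}
H^\lambda\big(x,Du(x),u(x)\big)=c(G),\quad x\in M,
\end{equation}
and
\begin{equation}\label{HJ0}\tag{HJ$_0$}
G\big(x,Du(x)\big)=c(G),\quad x\in M.
\end{equation}
Here $c(G)$ is the \emph{critical value}, the only constant for which \eqref{HJ0} has a viscosity solution \cite{LPV}. Solutions and subsolutions of \eqref{HJ0} are called \emph{critical}. The \emph{vanishing contact structure problem} asks whether the solutions of \eqref{HJl} select one of the many critical solutions as $\lambda\to0$, and if so, which one.

The model case $H^\lambda=\lambda u+G$ is the vanishing discount problem. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ} solved it by building Mather measures from optimal curves of the discounted problems. Later proofs obtain the measures from an adjoint equation \cite{MT} or from a minimax theorem \cite{IMT}. Chen, Cheng, Ishii and Zhao \cite{CCIZ} treated the contact problem by reducing it to \cite{DFIZ}; see \cite{Chen,CFZZ} for subsequent extensions. The shortest proof of the discount theorem known to us is the recent one of Ni and Zavidovique \cite[Appendix A]{NZ}. They make the Hamiltonian superlinear, take calibrated curves of the discounted solutions, stop them at suitable times, and show that their time averages accumulate at Mather measures. In all these proofs, convergence is deduced from a description of the limit by measures. Our purpose is to show that convergence can be proved first, by an elementary argument which also shortens the description of the limit.

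\medskip
The hypotheses are those of \cite{CCIZ}.
\begin{itemize}
\item[(SH1)] Each $H^\lambda$ is continuous, and $H^\lambda(\cdot,\cdot,0)=G$.
\item[(SH2)] $G$ is convex in $p$.
\item[(SH3)] $G(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\item[(SH4)] $H^\lambda$ is strictly increasing in $u$. For each $r>0$ there are numbers $\kappa^\lambda_r>0$, tending to $0$ with $\lambda$, such that $|H^\lambda(x,p,u)-G(x,p)|\leq\kappa_r^\lambda|u|$ whenever $|u|\leq r$.
\item[(SH5)] For each $R>0$ there are numbers $0<\delta_R^\lambda\leq K_R^\lambda$ such that
\[
\delta_R^\lambda|u|\leq|H^\lambda(x,p,u)-G(x,p)|\leq K_R^\lambda|u|\quad\text{whenever }|p|,|u|\leq R,
\]
and $\delta^\lambda_{R_0}/K^\lambda_{R_0}\to1$ as $\lambda\to0$ for one suitably large $R_0$.
\end{itemize}
As in \cite{CCIZ}, ``suitably large'' means that $R_0$ is an a priori bound for the solutions and their Lipschitz constants; see \eqref{apriori}.

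Let $L_G$ be the Lagrangian of $G$, $h$ its Peierls barrier and $\frM(L_G)$ its set of projected Mather measures, as defined in Section \ref{sec_pre}. Let $\cF(G)$ consist of the critical subsolutions $w$ such that $\int_Mw\,d\mu\leq0$ for every $\mu\in\frM(L_G)$. We prove the following statement, which is \cite[Main Result 1]{CCIZ}.

\begin{Result}
Assume {\rm(SH1)--(SH5)}. For each $\lambda\in(0,1]$ there is exactly one continuous viscosity solution $u^\lambda$ of \eqref{HJl}, and it is Lipschitz. As $\lambda\to0$, the functions $u^\lambda$ converge uniformly to a Lipschitz viscosity solution $u^0$ of \eqref{HJ0}, and
\begin{equation}\label{rep}
u^0(x)=\sup_{w\in\cF(G)}w(x)=\min_{\mu\in\frM(L_G)}\int_Mh(y,x)\,d\mu(y),\quad x\in M.
\end{equation}
\end{Result}

The proof rests on Lemma \ref{key}: a critical subsolution $w$ lies below every cluster point of $\{u^\lambda\}$ as soon as the inequality
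\begin{equation}\label{perturbed}
G(x,D\phi)+\ep w\leq c(G)
\end{equation}
has a solution $\phi$ for a single $\ep>0$. If $w$ is a cluster point lowered by a small constant, one of the $u^\lambda$ serves as $\phi$. Hence any two cluster points coincide. If instead $w$ exceeds $u^0$ somewhere, then \eqref{perturbed} has no solution, so some closed curve has negative action for $L_G+c(G)-\ep w$. These closed curves yield a measure attaining the minimum in \eqref{rep}.

Compared with \cite{NZ}, the convergence proof needs no Lagrangian, calibrated curves, stopping times or measures. The second equality in \eqref{rep}, which is not treated in \cite{NZ}, is obtained in \cite{CCIZ} by adapting \cite{DFIZ,AAIY}. That route passes through superlinear approximations of $G$, the control formula for the Cauchy problem, and the theory of the Aubry set. We use none of these. The only results on Hamilton-Jacobi equations that we quote are the existence of $c(G)$ and the textbook facts in Proposition \ref{standard}.

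Several ingredients come from earlier work. The estimates of Section \ref{sec_ex} are those of \cite{CCIZ}, and we reprove them. Convex combinations of subsolutions are an old tool in uniqueness proofs \cite{Ishii_eik}. The alternative between a closed curve of negative action and a finite action potential, and the use of measures carried by closed curves, are due to Ma\~n\'e \cite{Mane96,Mane97}; see \cite{Davini} for a recent account with continuous superlinear Hamiltonians. Our test functions in Proposition \ref{lower} are modeled on the functions $\mathrm{const}-h(\cdot,z)$ of \cite{DFIZ}. What we believe to be new is Lemma \ref{key} and the two ways in which it is applied.

Section \ref{sec_pre} fixes the definitions, and Section \ref{sec_ex} constructs $u^\lambda$. Convergence is proved in Section \ref{sec_conv}, and formula \eqref{rep} in Section \ref{sec_rep}.

\section{Preliminaries}\label{sec_pre}

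Subtracting $c(G)$ from $G$ and $H^\lambda$ changes none of the objects in \eqref{rep}. We therefore assume from now on that
\[
c(G)=0.
\]
Solutions, subsolutions and supersolutions are continuous and are understood in the viscosity sense. For $f\in C(M)$, the notation $G(x,Dw)\leq f$ means that $w$ is Lipschitz and satisfies this inequality almost everywhere.

For the following facts, see \cite[Sections 5, 6 and 10]{Fathi}, and \cite{Ishii_Perron} for Perron's method.

\begin{Pro}\label{standard}
Let $G$ be continuous and satisfy {\rm(SH2)} and {\rm(SH3)}. Let $F,F_n\in C(T^*M\times\R)$.
\begin{enumerate}
\item[\rm(1)] For $a\in\R$, every subsolution of $G(x,Du)=a$ is Lipschitz, with constant at most $\sup\{|p|:G(x,p)\leq a\}$.
\item[\rm(2)] For $f\in C(M)$, a function $w$ is a subsolution of $G(x,Du)=f$ if and only if $G(x,Dw)\leq f$. In that case, for each $\ep>0$ there is $w_\ep\in C^1(M)$ with $\|w_\ep-w\|_\infty\leq\ep$ and $G(x,Dw_\ep)\leq f+\ep$ everywhere.
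\item[\rm(3)] Let $u_-\leq u_+$ be a subsolution and a supersolution of $F(x,Du,u)=0$. If the subsolutions lying between them are equi-Lipschitz, their supremum is a solution.
\item[\rm(4)] If $u_n$ solves $F_n(x,Du,u)=0$, $u_n\to u$ uniformly and $F_n\to F$ locally uniformly, then $u$ solves $F(x,Du,u)=0$.
\end{enumerate}
\end{Pro}

The rest of this section is not needed before Section \ref{sec_rep}. The Lagrangian
\[
L(x,v)=L_G(x,v):=\sup_{p\in T_x^*M}\{\du{p,v}-G(x,p)\}\in(-\infty,+\infty]
\]
is lower semicontinuous and convex in $v$, and $G(x,p)=\sup_v\{\du{p,v}-L(x,v)\}$. It is bounded below and uniformly superlinear, because $L(x,v)\geq R|v|-\max_{|p|\leq R}G$ for every $R\geq0$. Convexity and coercivity give $\sigma,C>0$ with $G(x,p)\geq\sigma|p|-C$, whence
\begin{equation}\label{slow}
L(x,v)\leq C\quad\text{for }|v|\leq\sigma.
\end{equation}

A \emph{curve} is an absolutely continuous map $\gamma:[0,t]\to M$ with duration $t>0$. It is a \emph{loop} if $\gamma(0)=\gamma(t)$. For $f\in C(M)$ put
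\[
A_f(\gamma):=\int_0^t\big[L(\gamma(s),\dot\gamma(s))+f(\gamma(s))\big]\,ds.
\]
Let $h_t(y,x)$ be the infimum of $A_0$ over the curves from $y$ to $x$ of duration $t$. The \emph{Peierls barrier} is $h(y,x):=\liminf_{t\to\infty}h_t(y,x)$.

A Borel probability measure $\tilde\mu$ on $TM$ is \emph{closed} if $|v|$ is integrable and $\int\du{D\varphi(x),v}\,d\tilde\mu=0$ for every $\varphi\in C^1(M)$. It is a \emph{Mather measure} if moreover $\int L\,d\tilde\mu=-c(G)=0$. We drop the tilde to denote the projection of a measure to $M$. The projections of the Mather measures form $\frM(L)$.

\begin{Lem}\label{fenchel}
If $G(x,Dw)\leq f$, then for every curve $\gamma:[0,t]\to M$ and every closed measure $\tilde\mu$,
\[
w(\gamma(t))-w(\gamma(0))\leq A_f(\gamma)\qquad\text{and}\qquad0\leq\int_{TM}(L+f)\,d\tilde\mu.
\]
\end{Lem}

\begin{proof}
The functions of Proposition \ref{standard}(2) satisfy $\du{Dw_\ep(x),v}\leq L(x,v)+f(x)+\ep$ on $TM$. Integrate along $\gamma$, or against $\tilde\mu$, and let $\ep\to0$.
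\end{proof}

Since a critical solution exists, it follows that
\begin{equation}\label{nonneg}
A_0(\gamma)\geq0\ \text{ for every loop }\gamma,\qquad\int_{TM}L\,d\tilde\mu\geq0\ \text{ for every closed }\tilde\mu.
\end{equation}

\section{Existence of viscosity solutions and uniform estimates}\label{sec_ex}

We start with the classical comparison principle of \cite{CL}, in the form we need.

\begin{Lem}\label{comp}
Let $F\in C(T^*M\times\R)$ be strictly increasing in its last variable. If $u$ is a Lipschitz subsolution and $w$ is a supersolution of $F(x,Du,u)=0$, then $u\leq w$.
\end{Lem}

\begin{proof}
Let $x_0$ maximize $u-w$, let $B$ be a closed coordinate ball centered at $x_0$, and let $(x_n,y_n)$ maximize $u(x)-w(y)-n|x-y|^2-|x-x_0|^2$ on $B\times B$. Since $u$ is Lipschitz, comparison with the value at $(y_n,y_n)$ shows that $p_n:=2n(x_n-y_n)$ is bounded. Comparison with the value at $(x_0,x_0)$ gives $|x_n-x_0|^2\leq u(x_n)-u(y_n)\to0$. Thus $x_n,y_n\to x_0$, and for large $n$,
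\[
F\big(x_n,p_n+2(x_n-x_0),u(x_n)\big)\leq0\leq F\big(y_n,p_n,w(y_n)\big).
\]
For a limit point $p$ of $(p_n)$ we get $F(x_0,p,u(x_0))\leq F(x_0,p,w(x_0))$, so $u(x_0)\leq w(x_0)$.
\end{proof}

\begin{Pro}\label{exist}
Under {\rm(SH1)--(SH4)}, equation \eqref{HJl} has a unique solution $u^\lambda$, and it is Lipschitz. There are $R_0,\lambda_0>0$ such that
\begin{equation}\label{apriori}
\max\{\|u^\lambda\|_\infty,\Lip(u^\lambda)\}\leq R_0\quad\text{for }\lambda\leq\lambda_0.
\end{equation}
\end{Pro}

\begin{proof}
By (SH4), a subsolution $u$ of \eqref{HJl} with $\|u\|_\infty\leq r$ is a subsolution of $G(x,Du)=r\kappa_r^\lambda$. By Proposition \ref{standard}(1),
\begin{equation}\label{lip}
\Lip(u)\leq\sup\{|p|:G(x,p)\leq r\kappa_r^\lambda\}<\infty.
\end{equation}
Uniqueness now follows from Lemma \ref{comp}. Take a critical solution $\bar u$ and put $u_\pm:=\bar u\pm\|\bar u\|_\infty$. As $u_-\leq0\leq u_+$, (SH1) and (SH4) make $u_-$ a subsolution and $u_+$ a supersolution of \eqref{HJl}. Proposition \ref{standard}(3) gives a solution $u^\lambda$ between them. Finally, \eqref{apriori} follows from \eqref{lip} with $r=2\|\bar u\|_\infty+1$, because $\kappa_r^\lambda\to0$.
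\end{proof}

From now on $\lambda\leq\lambda_0$, and (SH5) holds for some $R_0$ satisfying \eqref{apriori}. Set
\[
\alpha_\lambda:=K_{R_0}^\lambda>0,\qquad\eta_\lambda:=R_0\big(1-\delta^\lambda_{R_0}/K^\lambda_{R_0}\big)\geq0.
\]
Both numbers tend to $0$ with $\lambda$, since $\delta_{R_0}^\lambda\leq\kappa_{R_0}^\lambda\to0$ and $\delta^\lambda_{R_0}/K^\lambda_{R_0}\to1$.

\begin{Lem}\label{almost}
The function $u^\lambda-\eta_\lambda$ is a subsolution, and $u^\lambda+\eta_\lambda$ is a supersolution, of
\begin{equation}\label{disc}
\alpha_\lambda u+G(x,Du)=0.
\end{equation}
\end{Lem}

\begin{proof}
Let $|p|,|u|\leq R_0$. By monotonicity and (SH5), $H^\lambda(x,p,u)-G(x,p)=ku$ for some $k\in[\delta_{R_0}^\lambda,K_{R_0}^\lambda]$. Hence
\[
\alpha_\lambda(u-\eta_\lambda)+G(x,p)\leq H^\lambda(x,p,u)\leq\alpha_\lambda(u+\eta_\lambda)+G(x,p).
\]
By \eqref{apriori}, this applies with $u=u^\lambda(x)$ and $p=D\varphi(x)$ whenever a $C^1$ function $\varphi$ touches $u^\lambda$ at $x$ from above or below.
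\end{proof}

\section{Convergence of the viscosity solutions}\label{sec_conv}

By a \emph{cluster point} we mean a uniform limit of $u^{\lambda_n}$ along some sequence $\lambda_n\to0$. By \eqref{apriori} and the Arzel\`a-Ascoli theorem, every sequence $\lambda_n\to0$ has a subsequence along which such a limit exists. By (SH4) and Proposition \ref{standard}(4), every cluster point is a Lipschitz critical solution.

The next lemma is the heart of the paper.

\begin{Lem}\label{key}
Let $w$ be a critical subsolution. Suppose that $G(x,D\phi)\leq-\ep w$ for some $\ep>0$ and some $\phi\in\Lip(M)$. Then $w$ lies below every cluster point.
\end{Lem}

\begin{proof}
Subtracting a constant from $\phi$, we may assume $\phi\leq w$. For small $\lambda$ we have $t:=\alpha_\lambda/\ep\in(0,1]$. Put
\[
\psi_\lambda:=(1-t)w+t\phi\leq w.
\]
By convexity, almost everywhere,
\[
G(x,D\psi_\lambda)\leq(1-t)G(x,Dw)+tG(x,D\phi)\leq-\alpha_\lambda w\leq-\alpha_\lambda\psi_\lambda.
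\]
By Proposition \ref{standard}(2), $\psi_\lambda$ is a subsolution of \eqref{disc}. Lemmas \ref{comp} and \ref{almost} give $\psi_\lambda\leq u^\lambda+\eta_\lambda$. It remains to note that $\psi_\lambda\to w$ and $\eta_\lambda\to0$ as $\lambda\to0$.
\end{proof}

\begin{The}\label{conv}
As $\lambda\to0$, $u^\lambda$ converges uniformly to a Lipschitz critical solution $u^0$.
\end{The}

\begin{proof}
Let $u$ and $u'$ be cluster points, and let $\rho>0$. Fix one $\lambda$ for which $u-\rho\leq u^\lambda-\eta_\lambda$. By Lemma \ref{almost},
\[
G(x,Du^\lambda)\leq-\alpha_\lambda(u^\lambda-\eta_\lambda)\leq-\alpha_\lambda(u-\rho).
\]
Lemma \ref{key}, with $w=u-\rho$, $\phi=u^\lambda$ and $\ep=\alpha_\lambda$, gives $u-\rho\leq u'$. Hence $u\leq u'$, and by symmetry $u=u'$.
\end{proof}

\begin{Rem}
The two proofs above also apply to $\lambda g(x,u)+G(x,Du)=0$, where $g$ is continuous, strictly increasing in $u$, and $g(x,0)=0$. Existence and bounds are obtained as in Proposition \ref{exist}. One then takes $\alpha_\lambda=\lambda$ and $\eta_\lambda=0$, and replaces the hypothesis of Lemma \ref{key} by $G(x,D\phi)\leq-\ep g(x,w)$. This recovers the convergence assertion for the power discounts of \cite[Corollary 1.2]{NZ}.
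\end{Rem}

\section{Peierls barriers and the representation formula}\label{sec_rep}

Fix $z\in M$. For $f\in C(M)$ and $T\geq0$, define
\[
S_T^f(y):=\inf\{A_f(\gamma):\gamma\text{ is a curve from $y$ to $z$ of duration}>T\},
\]
and write $S_T:=S_T^0$. These functions are nondecreasing in $T$, and by the definition of $h$,
\begin{equation}\label{SupH}
S_T(y)=\inf_{t>T}h_t(y,z)\ \nearrow\ h(y,z)\quad\text{as }T\to\infty.
\end{equation}

The following lemma is classical for continuous Lagrangians. We prove it because $L$ may take the value $+\infty$.

\begin{Lem}\label{potential}
Suppose that $A_f(\gamma)\geq0$ for every loop $\gamma$. Then each $S_T^f$ is finite and Lipschitz, $S_0^f(z)=0$, and $\phi:=-S_0^f$ satisfies $G(x,D\phi)\leq f$.
\end{Lem}

\begin{proof}
By \eqref{slow}, a minimizing geodesic from $y$ to $y'\neq y$, run at speed $\sigma$, has $A_f\leq C'd(y,y')$, where $C':=(C+\|f\|_\infty)/\sigma$. Following such a geodesic to $z$ and resting there shows that $S_T^f<+\infty$. Closing a curve from $y$ to $z$ by such a geodesic shows that $S_T^f(y)\geq-C'd(z,y)$. Constant curves of short duration then give $S_0^f(z)=0$. By concatenation, every curve $\gamma:[0,t]\to M$ satisfies
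\begin{equation}\label{concat}
S_T^f(\gamma(0))\leq S^f_{T+t}(\gamma(0))\leq A_f(\gamma)+S_T^f(\gamma(t)).
\end{equation}
Applied to the geodesics above, this gives $\Lip(S_T^f)\leq C'$.

Let $\phi$ be differentiable at $y$, and work in coordinates near $y$. Fix $v$ with $L(y,v)<\infty$, and fix $\theta\in(0,1)$. We claim that $x\mapsto L(x,\theta v)$ is finite and continuous near $y$. The function $q(x,p):=\du{p,\theta v}-G(x,p)$ is concave in $p$, and
\[
q(y,p)\leq\theta L(y,v)-(1-\theta)G(y,p)\to-\infty\quad\text{as }|p|\to\infty.
\]
So there is $R>0$ such that $\max_{|p|=R}q(x,p)<q(x,0)$ for $x=y$, and hence for all $x$ near $y$. For these $x$, concavity gives $L(x,\theta v)=\max_{|p|\leq R}q(x,p)$, which proves the claim.

Apply \eqref{concat} with $T=0$ to $\gamma(s)=y+s\theta v$, divide by $t$ and let $t\to0$. We obtain
\[
\theta\du{D\phi(y),v}\leq L(y,\theta v)+f(y)\leq\theta L(y,v)+(1-\theta)L(y,0)+f(y).
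\]
Letting $\theta\to1$ and taking the supremum over $v$ gives $G(y,D\phi(y))\leq f(y)$.
\end{proof}

By \eqref{nonneg}, the lemma applies to $f=0$. Thus the functions $S_T$ are continuous, and $-S_0$ is a critical subsolution vanishing at $z$. By \eqref{SupH}, $h(\cdot,z)$ is Borel and bounded below, so its integrals are well defined.

\begin{Pro}\label{lower}
There is $\mu\in\frM(L)$ such that $\int_Mh(y,z)\,d\mu(y)\leq u^0(z)$.
\end{Pro}

\begin{proof}
For $n\geq1$, consider the critical subsolution
\[
w_n:=u^0(z)+\tfrac1n-S_0.
\]
Since $w_n(z)>u^0(z)$, Lemma \ref{key} shows that no $\phi$ satisfies $G(x,D\phi)\leq-w_n/n$. By Lemma \ref{potential}, there is therefore a loop $\gamma_n:[0,\tau_n]\to M$ with $A_{-w_n/n}(\gamma_n)<0$.

Let $\tilde\mu_n$ be the image of the normalized Lebesgue measure on $[0,\tau_n]$ under $(\gamma_n,\dot\gamma_n)$. It is closed because $\gamma_n$ is a loop. By \eqref{nonneg} and the choice of $\gamma_n$,
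\[
0\leq m_n:=\int_{TM}L\,d\tilde\mu_n<\frac1n\int_Mw_n\,d\mu_n.
\]
The $w_n$ are uniformly bounded, so $m_n\to0$. Also $\int w_n\,d\mu_n>0$, that is, $\int S_0\,d\mu_n<u^0(z)+1/n$.

Extend $\gamma_n$ periodically to $\R$, and let $T>0$. By \eqref{concat},
\[
S_T(\gamma_n(s))\leq\int_s^{s+T}L(\gamma_n(r),\dot\gamma_n(r))\,dr+S_0(\gamma_n(s+T)).
\]
Averaging in $s$ over one period yields
\begin{equation}\label{average}
\int_MS_T\,d\mu_n\leq Tm_n+\int_MS_0\,d\mu_n<Tm_n+u^0(z)+\frac1n.
\end{equation}

Since $L$ is bounded below and uniformly superlinear, and $(m_n)$ is bounded,
\[
\sup_n\int_{\{|v|\geq N\}}|v|\,d\tilde\mu_n\to0\quad\text{as }N\to\infty.
\]
By Prokhorov's theorem, a subsequence of $(\tilde\mu_n)$ converges weakly to a probability measure $\tilde\mu$. The same estimate extends the convergence to continuous integrands of at most linear growth in $v$, so $\tilde\mu$ is closed. As $L$ is lower semicontinuous and bounded below, $\int L\,d\tilde\mu\leq\lim m_n=0$. By \eqref{nonneg}, $\tilde\mu$ is a Mather measure.

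Passing to the limit in \eqref{average} gives $\int S_T\,d\mu\leq u^0(z)$ for every $T>0$. Now let $T\to\infty$, and use \eqref{SupH} and monotone convergence.
\end{proof}

\begin{proof}[Proof of the Main Result]
In view of Proposition \ref{exist} and Theorem \ref{conv}, only \eqref{rep} remains. Let $\nu\in\frM(L)$. By Lemma \ref{almost}, Lemma \ref{fenchel} applies to $u^\lambda$ with $f=-\alpha_\lambda(u^\lambda-\eta_\lambda)$, and it gives $\int u^\lambda\,d\nu\leq\eta_\lambda$. Letting $\lambda\to0$, we see that $u^0\in\cF(G)$.

If $w\in\cF(G)$, Lemma \ref{fenchel} gives $w(z)\leq w(y)+h(y,z)$ for all $y$. Integrating in $y$, we get $w(z)\leq\int h(y,z)\,d\nu(y)$. With $\mu$ as in Proposition \ref{lower}, we conclude that
\[
u^0(z)\leq\sup_{w\in\cF(G)}w(z)\leq\inf_{\nu\in\frM(L)}\int_Mh(y,z)\,d\nu(y)\leq\int_Mh(y,z)\,d\mu(y)\leq u^0(z).
\]
Equality holds throughout, and the infimum is attained at $\mu$. Since $z$ was arbitrary, this proves \eqref{rep}.
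\end{proof}

\end{document}
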